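\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=purple]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Draw}{\textsc{Draw}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{Euclidean Noncrossing Steiner Spanners of\\ Optimal Sparsity: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Kisfaludi-Bak, Milenkovi\'c, T\'oth, W\k{e}grzycki, and Wong (SoCG 2026) showed that any $n$ points in the plane have a noncrossing Steiner $(1+\eps)$-spanner with $O(n/\eps^{3/2})$ vertices. They also gave a lower bound of $\Omega_\mu(n/\eps^{3/2-\mu})$ for every $\mu>0$, based on disk-tube incidences. We give short, elementary proofs of both results, and we remove the loss of $\mu$. For the upper bound, each point sends one path in each of $O(1/\sqrt{\eps})$ cones along a quadtree, and the stretch follows from the intermediate value theorem. For the lower bound, we count pairs of spanner paths that pass close to each other on a vertical line. Consequently, the optimal number of Steiner points is $\Theta(\min\{n^4,\,n/\eps^{3/2}\})$.
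\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A geometric spanner replaces the complete graph on a point set by a small network with nearly the same distances~\cite{NS07}. Formally, a \emph{Steiner $t$-spanner} for a finite set $P\subset\mathbb{R}^2$ is a straight-line graph whose vertex set contains $P$ and in which all $a,b\in P$ are joined by a path of length at most $t\,|ab|$. The vertices outside $P$ are its \emph{Steiner points}. The spanner is \emph{noncrossing} if it is a plane graph. Stretch $2$ can be achieved without crossings and without Steiner points~\cite{Chew89}, but for stretch close to $1$ we must accept one or the other. We assume $0<\eps\le 1$ throughout, and study the following question from the survey of Bose and Smid~\cite[Open Problem~17]{BS13}.

\begin{problem}\label{problem}
Let $s(n,\eps)$ be the number of Steiner points that a noncrossing Steiner $(1+\eps)$-spanner for $n$ points in the plane needs in the worst case. What is the order of magnitude of $s(n,\eps)$?
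\end{problem}

\paragraph{Previous work.}
Placing a vertex at each crossing of the complete graph gives $s(n,\eps)=O(n^4)$. Arikati et al.~\cite{ACC96} obtained $O(n/\eps^4)$ by overlaying rotated rectangular subdivisions. Bhore et al.~\cite{BKM26} improved this to $O(n/\eps^{3/2})$. They build a Balanced Box Decomposition~\cite{AMN98} in each of $O(1/\sqrt\eps)$ skew coordinate systems and refine its tiles by grids. A case analysis then replaces the segment $ab$ by a staircase, one tile at a time.

The same paper gives the lower bound $\Omega_\mu(n/\eps^{3/2-\mu})$ for every $\mu>0$. Its argument cuts the unit square into small windows, encloses the spanner paths in tubes within most windows, and applies an incidence theorem of Fu, Gan, and Ren~\cite{FGR22}.\footnote{In the arXiv version of~\cite{BKM26}, that theorem is applied with $Y=1$. It then bounds the number of $r$-rich disks by $O_\mu(|\mathcal T|^2/r^2)$, whereas the next step uses $O_\mu(|\mathcal T|^2/r^3)$. We were unable to justify this step. Nothing in the present paper depends on it.}

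\paragraph{Cone-restricted spanners.}
The spanner of Bhore et al.\ has the following additional property, and so does ours.

\begin{definition}[\cite{BKM26}]
A Steiner $(1+\eps)$-spanner for $P$ is \emph{cone-restricted} if any two points $a,b\in P$ are joined by a path whose edges, directed from $a$ to $b$, all make an angle of at most $\sqrt\eps$ with $\overrightarrow{ab}$.
\end{definition}

For this special class, they derive the tight lower bound $\Omega(n/\eps^{3/2})$ from the crossing lemma for degenerate crossings~\cite{AP13}.

\subsection{Contributions and technical highlights}

\paragraph{Upper bound.}
We first give a new proof of the upper bound of~\cite{BKM26}.

\begin{restatable}{theorem}{upperbound}\label{thm:upper}
Let $0<\eps\le 1$. Any $n$ points in the plane have a cone-restricted noncrossing Steiner $(1+\eps)$-spanner with $O(n/\eps^{3/2})$ vertices and edges, and one can be found in $O((n\log n)/\eps^{3/2})$ time.
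\end{restatable}

The simplification comes from not following the segment $ab$ at all. We only ask that every point have, in each of $O(1/\sqrt\eps)$ narrow cones, \emph{some} long path whose edge directions lie in that cone. A path leaving $a$ just above $ab$ must meet a path leaving $b$ just above $ba$, and together they form a spanner path. Thus the construction never has to consider pairs of points. The required paths are read off a compressed quadtree, by walking from the upper right corner of each cell to that of its parent. Neither the grid refinement nor the case analysis is needed. Since dyadic grids are nested, the crossings are also easy to count.

From~\cite{BKM26} we keep the overlay of one structure per skew coordinate system, and the idea of charging each crossing to the smaller segment. Joining two cone-directed paths where they meet is a device from the study of angle-monotone graphs; see Dehkordi, Frati, and Gudmundsson~\cite{DFG15} and Bonichon et al.~\cite{BBC16}.

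\paragraph{Lower bound.}
Our second proof yields a stronger statement than the one it replaces.

\begin{restatable}{theorem}{lowerbound}\label{thm:lower}
For all $0<\eps\le 10^{-8}$ and $n\ge 200$, some set of $n$ points in the plane forces every noncrossing Steiner $(1+\eps)$-spanner to have $\Omega(\min\{n^4,\,n/\eps^{3/2}\})$ Steiner points.
\end{restatable}

For $n=\Omega(1/\sqrt\eps)$ the bound is $\Omega(n/\eps^{3/2})$, which implies all the lower bounds of~\cite{BKM26}. (Their statements are to be read in this range, in view of the $O(n^4)$ upper bound.) Together, the two theorems settle Problem~\ref{problem}: for $n$ and $\eps$ as in Theorem~\ref{thm:lower},
\[
 s(n,\eps)=\Theta\bigl(\min\{n^4,\;n/\eps^{3/2}\}\bigr).
\]

We use the same point set as~\cite{BKM26}, with $m=\Theta(1/\sqrt\eps)$ points on each of two opposite sides of a unit square. We first show that, seen from most of its points, a spanner path lies \emph{entirely} in a double cone of aperture $O(1/m)$. Now $m^2$ paths cross each vertical line, so most of them have a neighbor on that line at distance $O(1/m^2)$. The cones imply that, on average, few of these neighbors are nearly parallel. Two edges that are this close and far from parallel would cross, unless one of them ends within distance $O(1/m^2)$. Hence the $m^2$ paths have $\Omega(m^2)$ edges each, on average.

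The statement about cones strengthens a lemma of Bhore and T\'oth~\cite{BT22}, by which most of a spanner path consists of edges nearly parallel to $ab$. We combine their length estimate with the covering argument familiar from the Hardy--Littlewood maximal inequality. Bounding the overlap of two paths by the reciprocal of their angle goes back to C\'ordoba's work on the Kakeya problem~\cite{Cor77}.

\paragraph{Organization.}
Section~\ref{sec:pre} collects notation and standard facts. Sections~\ref{sec:UB} and~\ref{sec:LB} prove Theorems~\ref{thm:upper} and~\ref{thm:lower}, and can be read independently. Appendix~\ref{app:ram} concerns only the model of computation.

\subsection{Further related previous work}

\paragraph{Spanners with crossings.}
If edges may cross, then $\Theta(n/\eps)$ edges are needed in the worst case without Steiner points, and $\Theta(n/\sqrt\eps)$ with them~\cite{LS19,BT22,BKM26}. Eppstein and Khodabandeh~\cite{EK21} bounded the number of crossings in the greedy spanner by $O(n/\eps^9)$. Luu and T\'oth~\cite{LT26} recently constructed spanners without Steiner points that have $\widetilde O(n/\eps^4)$ crossings, and showed that $\Omega(n/\eps^3)$ crossings may be necessary. So planarizing such a spanner cannot give Theorem~\ref{thm:upper}.

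\paragraph{Other spaces.}
Kisfaludi-Bak and van Wordragen~\cite{KW26} use the construction of~\cite{BKM26} as a building block for noncrossing Steiner spanners in the hyperbolic plane and on hyperbolic surfaces.

\section{Preliminaries}\label{sec:pre}

We write $x(p)$ and $y(p)$ for the coordinates of a point $p$, and $|\gamma|$ for the length of a path $\gamma$.

\paragraph{Arrangements.}
Let $H$ be a finite set of segments. A \emph{crossing} is a common point of two nonparallel segments of $H$. The \emph{arrangement} of $H$ is the plane graph whose vertices are the endpoints and crossings, and whose edges join vertices that are consecutive along a segment. Like every simple plane graph, it has at most three times as many edges as vertices.

\paragraph{Length of cone-restricted paths.}
Suppose that every edge of an $ab$-path $\gamma$ makes an angle of at most $\sqrt\eps$ with $\overrightarrow{ab}$. Projecting onto $ab$ gives
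\begin{equation}\label{eq:length}
 |\gamma|\le \frac{|ab|}{\cos\sqrt\eps}\le\frac{|ab|}{1-\eps/2}\le(1+\eps)\,|ab|.
\end{equation}

\paragraph{Covering by intervals.}
The lower bound uses the one-dimensional Vitali covering lemma.

\begin{lemma}[{\cite[Section~1.5]{EG92}}]\label{lem:vitali}
Let $\mathcal F$ be a family of closed intervals of positive length inside a bounded interval. Then $\mathcal F$ has a countable subfamily of pairwise disjoint intervals that cover $\bigcup\mathcal F$ once each is enlarged by a factor of $5$ about its midpoint.
\end{lemma}

\paragraph{Basic point set for the lower bound.}
For $m\in\mathbb N$, let $P_m=A\cup B$, where
\[
 A=\{(0,i/m):1\le i\le m\},\qquad B=\{(1,j/m):1\le j\le m\}.
\]
For $a\in A$ and $b\in B$, the slope of $ab$ is a multiple of $1/m$ of absolute value at most $1-1/m$.

\section{A noncrossing Steiner spanner from quadtrees}\label{sec:UB}

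\paragraph{Construction.}
Let $P$ be a set of $n\ge2$ points. Put the origin at one of them, and let $D$ be an upper bound on the diameter of $P$. Set
\[
 k=\lceil 4\pi/\sqrt\eps\,\rceil,\qquad \theta=2\pi/k,\qquad M=3D/\sin\theta ,
\]
so that $2\theta\le\sqrt\eps\le1$. Let $u_i$ be the unit vector of direction $i\theta$. For $i=1,\dots,k$, \emph{frame $i$} assigns the coordinates $(s,t)$ to the point $su_i+tu_{i+1}$, and $C_i$ denotes the cone $s,t\ge 0$. Moving a point by distance $\delta$ changes each of its coordinates by at most $\delta/\sin\theta=O(k\delta)$.

Fix a frame $i$. Its \emph{root} is the coordinate square $[-M,M)^2$, which contains $P$. The \emph{cells} are the root and, recursively, the four half-open quarters of every cell. In the Euclidean plane a cell is a rhombus. Its \emph{size} is its side length, and its \emph{tip} is the corner at which both coordinates are largest. Let $H_i$ be the set of segments drawn by the following procedure, started at the root; see Figure~\ref{fig:UB} (left).

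\begin{quote}
$\Draw(Q)$:
\begin{enumerate}
\item Draw the four sides of $Q$. If $P\cap Q=\emptyset$, stop.
\item If $P\cap Q$ is a single point, let $Q'$ be this point, regarded as its own tip. Otherwise, let $Q'$ be the smallest cell containing $P\cap Q$. Draw the \emph{link} of $Q$: the segment from the tip of $Q'$ to the tip of $Q$, unless the two coincide.
\item If $Q'$ is a cell, call $\Draw$ on its four quarters.
\end{enumerate}
\end{quote}

A call that recurses divides its points among at least two quarters. So at most $n-1$ calls recurse, there are at most $4n$ calls, and $|H_i|\le 20n$. The spanner $G$ is the arrangement of $H_1\cup\dots\cup H_k$. Every point of $P$ is an endpoint of a link, and hence a vertex of $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) rectangle (3,3);
\draw (0.75,1.5) rectangle (1.5,2.25);
\draw (1.125,1.5)--(1.125,2.25) (0.75,1.875)--(1.5,1.875);
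\draw[very thick,red!70!black,->] (1.125,1.875)--(1.5,1.875)--(1.5,2.25)--(3,3);
\node at (0.35,0.35) {$Q$};
\node at (1.125,1.2) {$Q'$};
\node at (2.4,2.35) {\small link};
\draw[dashed] (5,0.8)--(12,0.8);
\draw[->] (5,0.8)--(6.5,1.1)--(8,1.7)--(10,2.1)--(12,2.9) node[right] {$f$};
\draw[->] (12,0.8)--(10.5,1.3)--(9,1.6)--(7,2.4)--(5,2.8) node[left] {$g$};
\draw[very thick,red!70!black] (5,0.8)--(6.5,1.1)--(8,1.7)--(8.5,1.8)--(9,1.6)--(10.5,1.3)--(12,0.8);
\fill (5,0.8) circle (2pt) node[below] {$a$};
\fill (12,0.8) circle (2pt) node[below] {$b$};
\end{tikzpicture}
\caption{Left: one call in frame coordinates, and the path from the tip of a quarter of $Q'$ to the tip of $Q$. Right: a path from $a$ and a path from $b$ must meet.}
\label{fig:UB}
\end{figure}

\paragraph{Stretch analysis.}
Call a path an \emph{$i$-path} if all its edge directions lie in $C_i$. In any call, the tip of each quarter of $Q'$ has an $i$-path to the tip of $Q'$ along sides of the quarters, and the link extends it to the tip of $Q$. By induction, every $p\in P$ has an $i$-path in $G$ to the tip of the root. That tip is at distance at least $M\ge 3D$ from the origin, and so at least $2D$ from $p$. This is all we need to know about $G$ to bound the stretch.

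\begin{lemma}\label{lem:stretch}
$G$ is a cone-restricted Steiner $(1+\eps)$-spanner for $P$.
\end{lemma}
\begin{proof}
Let $a,b\in P$, and choose Cartesian coordinates with $a=(0,0)$ and $b=(L,0)$, where $0<L\le D$. Some cone $C_i$ consists of directions in $[0,2\theta]$, and some cone $C_j$ consists of directions in $[\pi-2\theta,\pi]$. Take the $i$-path from $a$ and the $j$-path from $b$ found above. Each advances horizontally by at least $2D\cos 1>L$. Over $[0,L]$ they are therefore the graphs of continuous functions $f,g\ge0$ with $f(0)=0$ and $g(L)=0$; see Figure~\ref{fig:UB} (right).

By the intermediate value theorem, the two graphs meet. Follow $f$ from $a$ to a common point, and then follow $g$ to $b$. Every edge of this path makes an angle of at most $2\theta\le\sqrt\eps$ with $\overrightarrow{ab}$, and~\eqref{eq:length} bounds its length.
\end{proof}

\paragraph{Number of Steiner points.}
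The \emph{size} of a segment drawn in step 1 or 2 of $\Draw(Q)$ is the size of $Q$. A segment of size $\ell$ has length at most $2\ell$. All frames use the same sizes $2M,M,M/2,\dots$

\begin{lemma}\label{lem:cross}
Let $e\in H_i$ have size $\ell$. For every $j$, the segments of $H_j$ of size at least $\ell$ that meet $e$ are contained in $O(k)$ lines.
\end{lemma}
\begin{proof}
Work in frame $j$, and extend the cells of size $\ell$ to a grid covering the plane. Both coordinates vary by $O(k\ell)$ along $e$, so $e$ meets $O(k)$ grid lines and $O(k)$ closed grid squares. The sides of all cells of size at least $\ell$ lie on grid lines.

It remains to consider the link of a cell $Q$ of size at least $\ell$ that meets $e$ and does not lie on a grid line. This link enters the interior $Z$ of one of the $O(k)$ grid squares. It lies in the closure of $Q$ and avoids the interior of $Q'$, so $Z\subset Q$ and $Z\not\subset Q'$. Then $\Draw(Q)$ is the last in the nested sequence of calls whose cell contains $Z$. Hence each grid square accounts for at most one such link.
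\end{proof}

Charge each crossing to a segment of the smaller size, breaking ties arbitrarily. A line not parallel to $e$ meets $e$ at most once, so by Lemma~\ref{lem:cross} each segment is charged $O(k)$ times per frame. There are $O(nk)$ segments and $k$ frames. Thus $G$ has $O(nk^3)=O(n/\eps^{3/2})$ vertices and edges.

\paragraph{Running time analysis.}
The calls in one frame are the nodes of a compressed quadtree, which can be built in $O(n\log n)$ time~\cite[Chapter~2]{HP11}. (As usual, this assumes constant-time floor and logarithm operations. Appendix~\ref{app:ram} removes the assumption.) After merging overlapping collinear segments by sorting, a plane sweep computes an arrangement of $N$ segments with $I$ vertices in $O((N+I)\log N)$ time~\cite[Chapter~2]{BCKO08}. If $n\ge k$, the total is $O(nk^3\log(nk))=O(nk^3\log n)$. If $n<k$, we output instead the arrangement of all segments spanned by $P$. It has $O(n^4)=O(nk^3)$ vertices and takes $O(nk^3\log n)$ time. This proves the following.

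\upperbound*

\section{A tight lower bound for noncrossing Steiner spanners}\label{sec:LB}

Let $m\ge10$ and $\eps\le(100m)^{-2}$, and let $G=(V,E)$ be a noncrossing Steiner $(1+\eps)$-spanner for $P_m$. For each of the $m^2$ pairs $(a,b)\in A\times B$, fix a shortest $ab$-path $\gamma$ in $G$, and let $\lambda(\gamma)$ be the slope of the segment $ab$. In this section, ``path'' refers to these $m^2$ paths.

\subsection{Cone points}

A point $p$ of a path $\gamma$, not necessarily a vertex, is a \emph{cone point} of $\gamma$ if
\begin{equation}\label{eq:cone}
 \bigl|\,y(q)-y(p)-\lambda(\gamma)\,(x(q)-x(p))\,\bigr|\le\frac{|x(q)-x(p)|}{4m}
 \qquad\text{for all } q\in\gamma .
\end{equation}
In this case $p$ is the only point of $\gamma$ on its vertical line, and an edge of $\gamma$ through $p$ has slope within $1/(4m)$ of $\lambda(\gamma)$. Let $X_\gamma$ be the closed set of all $x\in[0,1]$ for which $\gamma$ has a cone point with abscissa $x$, and denote that point by $\gamma(x)$.

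\begin{lemma}\label{lem:cone}
For every path $\gamma$, the set $X_\gamma$ has measure at least $3/4$.
\end{lemma}
\begin{proof}
Let $\gamma$ run from $a$ to $b$, and let $u$ be the unit vector in direction $\overrightarrow{ab}$. The \emph{excess} of a subpath $\sigma$ from $p$ to $q$ is $\ex(\sigma)=|\sigma|-\langle q-p,u\rangle$. It is nonnegative and additive under concatenation, and $\ex(\gamma)\le\eps|ab|<2\eps$.

Call $\sigma$ \emph{bad} if its endpoints $p,q$ violate the inequality in~\eqref{eq:cone}. All slopes within $1/(4m)$ of $\lambda(\gamma)$ lie in $[-1,1]$, where the derivative of $\arctan$ is at least $1/2$. So if $\sigma$ is bad, the lines $pq$ and $ab$ make an angle greater than $1/(8m)$, and
\[
 \ex(\sigma)\ge\Bigl(1-\cos\frac1{8m}\Bigr)|\sigma|\ge\frac{|\sigma|}{200m^2}.
\]
Pairwise disjoint bad subpaths therefore have total length at most $400m^2\eps\le1/25$.

Every point of $\gamma$ that is not a cone point is an endpoint of a bad subpath. By Lemma~\ref{lem:vitali}, applied to the arc-length parametrization of $\gamma$, these points have total length at most $1/5$. So their projection onto the $x$-axis has measure at most $1/5$. This projection contains $[0,1]\setminus X_\gamma$, because $\gamma$ meets every vertical line over $[0,1]$.
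\end{proof}

Put $\rho=4/m^2$. Two distinct paths $\gamma,\gamma'$ are \emph{close at $x$} if $x\in X_\gamma\cap X_{\gamma'}$ and the points $\gamma(x)$ and $\gamma'(x)$ are at distance at most $\rho$.

\begin{lemma}\label{lem:close}
Fix a path $\gamma$ and an integer $s\ge0$, and consider the paths $\gamma'\ne\gamma$ with $\lambda(\gamma')=\lambda(\gamma)-s/m$.
\begin{description}
\item[(i)] At most $2s$ of them are close to $\gamma$ at some $x$. In particular, paths with equal $\lambda$ are never close.
\item[(ii)] If $s\ge1$, each of them is close to $\gamma$ on a set of measure at most $4\rho m/s$.
\end{description}
\end{lemma}
\begin{proof}
Let $\gamma$ and $\gamma'$ be close at $x$, and let $q\in\gamma$ and $q'\in\gamma'$ have the same abscissa $z$. Applying~\eqref{eq:cone} at $\gamma(x)$ and at $\gamma'(x)$ and subtracting, we get
\begin{equation}\label{eq:pair}
 \Bigl|\,y(q)-y(q')-\frac sm\,(z-x)\Bigr|\le\rho+\frac{|z-x|}{2m}.
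\end{equation}

(i) Let $q,q'\in A$ be the left endpoints, so that $z=0$ and $y(q)-y(q')=t/m$ for an integer $t$. Then~\eqref{eq:pair} gives $|t+sx|\le m\rho+\frac12<1$, and hence $-s\le t\le0$. The path $\gamma'$ is determined by $\gamma$, $s$, and $t$. If $s=0$, then $t=0$ and $\gamma'=\gamma$, which is excluded. Otherwise there are at most $s+1\le2s$ choices.

(ii) Suppose the paths are also close at $z$, and let $q=\gamma(z)$ and $q'=\gamma'(z)$. Then~\eqref{eq:pair} gives $(s-\frac12)\,|z-x|\le2\rho m$, so $|z-x|\le4\rho m/s$.
\end{proof}

\subsection{Counting close pairs}

\begin{lemma}\label{lem:edges}
$G$ has at least $m^4/10^4$ edges.
\end{lemma}
\begin{proof}
Put $\tau=1024/m^2$. For $x\in[0,1]$, let $S(x)$ be the set of paths $\gamma$ such that $x\in X_\gamma$ and $\gamma(x)$ lies on an edge whose projection onto the $x$-axis contains $[x-\tau,x+\tau]$. Let $N(x)$ be the number of unordered pairs in $S(x)$ that are close at $x$. We prove three inequalities.

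\smallskip\noindent\emph{If $E$ is small, then $S(x)$ is large on average.}
An interior point of an edge is a cone point of at most one path. Indeed, two such paths would be close, so their values of $\lambda$ would differ by at least $1/m$ by Lemma~\ref{lem:close}(i). But both values are within $1/(4m)$ of the slope of the edge. Consequently, for all but finitely many $x$, the number of paths $\gamma\notin S(x)$ with $x\in X_\gamma$ is at most the number of edges whose projection contains $x$ but not $[x-\tau,x+\tau]$. Each edge is counted for a set of $x$ of measure at most $2\tau$. By Lemma~\ref{lem:cone},
\begin{equation}\label{eq:one}
 \int_0^1|S(x)|\,dx\ge\frac34m^2-2\tau|E|.
\end{equation}

\smallskip\noindent\emph{If $S(x)$ is large, then there are many close pairs.}
By~\eqref{eq:cone} with $q=a$, a cone point of an $ab$-path is within vertical distance $1/(4m)$ of the segment $ab$. So the points $\gamma(x)$, for $\gamma\in S(x)$, lie in a vertical segment of length less than $1$. Sort them by height. Fewer than $1/\rho=m^2/4$ of the gaps between consecutive points exceed $\rho$, and therefore
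\begin{equation}\label{eq:two}
 N(x)\ge|S(x)|-1-\frac{m^2}4.
\end{equation}

\smallskip\noindent\emph{Since $G$ is noncrossing, there are few close pairs.}
Let $\gamma,\gamma'\in S(x)$ be close at $x$, with $\lambda(\gamma)-\lambda(\gamma')=s/m$ and $s\ge1$. The slopes of the edges through $\gamma(x)$ and $\gamma'(x)$ differ by at least $(s-\frac12)/m\ge s/(2m)$. These edges are at most $\rho$ apart at $x$, and both extend over $[x-\tau,x+\tau]$ without crossing. Hence $\tau s/(2m)\le\rho$, that is, $s\le m/128$. Summing the bounds of Lemma~\ref{lem:close} over all $\gamma$ and these values of $s$ gives
\begin{equation}\label{eq:three}
 \int_0^1N(x)\,dx\le m^2\sum_{1\le s\le m/128}2s\cdot\frac{4\rho m}{s}\le m^2\cdot\frac m{128}\cdot\frac{32}m=\frac{m^2}4.
\end{equation}

Combining \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three}, we obtain $2\tau|E|\ge m^2/4-1\ge0.24\,m^2$. Thus $|E|\ge0.24\,m^4/2048>m^4/10^4$.
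\end{proof}

\lowerbound*
\begin{proof}
Let $m=\min\{\lfloor n/2\rfloor,\lfloor1/(100\sqrt\eps)\rfloor\}$, so that $m\ge100$ and $\eps\le(100m)^{-2}$. Take $\lfloor n/(2m)\rfloor\ge n/(4m)$ translates of $P_m$ at pairwise distance more than $4$, and add arbitrary points to reach a total of $n$. Consider any noncrossing Steiner $(1+\eps)$-spanner for this set.

Shortest paths between points of the same translate have length less than $2$. They therefore form pairwise disjoint subgraphs, one for each translate, and Lemma~\ref{lem:edges} applies to each subgraph. So the spanner has at least $nm^3/(4\cdot10^4)$ edges, and at least a third as many vertices. Since $m^3\ge10^6$, the number of Steiner points is at least
\[
 \frac{nm^3}{12\cdot10^4}-n\ge\frac{nm^3}{2\cdot10^5}=\Omega\bigl(\min\{n^4,\,n/\eps^{3/2}\}\bigr).\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

We have determined $s(n,\eps)$ up to a constant factor by elementary means. In particular, requiring a noncrossing spanner to be cone-restricted costs only a constant factor in the worst case. Lemma~\ref{lem:cone} indicates why: every nearly shortest path is confined to a narrow double cone at most of its points. The lemma does not use planarity, and may be useful in other lower bounds for spanners.

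We have made no attempt to control the total edge length. Whether optimal size can be combined with nearly optimal weight, as asked in~\cite{BKM26}, is not addressed by our construction.

\appendix
\section{The running time without floors and logarithms}\label{app:ram}

Floors and logarithms are used only to find the smallest cell $Q'$. They can be avoided by allowing $Q'$ to be non-dyadic, in the spirit of the sticky boxes of~\cite{AMN98}. All lengths below are in frame coordinates.

Let $d>0$ be the longer side of the bounding box of $P\cap Q$. If $Q$ has size at most $4d$, put $Q'=Q$. Otherwise, start with the square of side $2d$ concentric with the bounding box. In each coordinate, if this square protrudes beyond a side of $Q$ or comes closer than $d/2$ to it, slide it until it is flush with that side. Call the result $Q'$. Then $P\cap Q\subset Q'\subseteq Q$, and the distance between corresponding sides of $Q'$ and $Q$ is either $0$ or at least a quarter of the size of $Q'$. The points are split within two successive calls, so there are still $O(n)$ calls. The stretch analysis is unchanged.

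To verify Lemma~\ref{lem:cross}, cover $e$ by $O(k)$ squares of side $\ell$ in frame $j$, and let $Z$ be one of them. The calls of size at least $\ell$ whose closed cell meets $Z$ form a subtree of the recursion tree. Its leaves are disjoint squares of side at least $\ell$ that touch $Z$, so there are $O(1)$ leaves. Along a branch from the root to a leaf, each side of the cell moves inward by $0$ or by at least $\ell/2$ per step. Hence the sides on this branch that meet $Z$ lie on $O(1)$ lines. The links on the branch follow one another along a single $j$-path, and all but the deepest have length at least $\ell/2$. So $O(1)$ of them meet $Z$ as well.

Finally, we run the recursion with the list technique of Callahan and Kosaraju~\cite{CK95}. Keep the current points in two cross-linked lists, sorted by the two coordinates, so that $Q'$ is found in constant time. By scanning from both ends, we split the points along a midline in time proportional to the smaller part, which we delete and set aside. We continue with the larger part until at most half of the initial points remain. One pass over copies of the initial lists then yields sorted lists for all the parts, and we recurse on each. There are $O(\log n)$ levels of recursion, each costing $O(n)$ time, so $H_i$ is again computed in $O(n\log n)$ time.

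\end{document}
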